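\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\indnorm}[1]{\left\|#1\right\|_{\mathrm{ind}}}
\newcommand{\Lnorm}[1]{\left\|#1\right\|_{L^1(\ell^2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the Rzeszut--Wojciechowski multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Rzeszut and Wojciechowski on idempotent Fourier multipliers of the Hardy space on the bidisc. The $L^1$ inequality of Stein type behind it follows from two applications of the Cauchy--Schwarz inequality and the positivity of the Fej\'er kernel. The argument needs no filtration and no divisibility assumption, and it determines the order of the norm of the multiplier. The same computation shortens the identification of the range with the independent sum of the dyadic spaces $H^1_n$.
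\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The square function of a sequence of functions can be formed by evaluating its terms either at one random point or at independent ones. Both versions will be needed.

\begin{deff}
For integrable functions $f_k$ on a probability space $(\Omega,\mu)$, with values in $\mathbb{C}$ or in a Hilbert space, put
\[
\Lnorm{(f_k)}=\int_\Omega\Big(\sum_k|f_k(\omega)|^2\Big)^{\frac12}d\mu,\qquad
\indnorm{(f_k)}=\int_{\Omega^\infty}\Big(\sum_k|f_k(\omega_k)|^2\Big)^{\frac12}d\mu^{\otimes\infty}.
\]
If $X_k$ are subspaces of $L^1$, the sequences with $f_k\in X_k$ and $\indnorm{(f_k)}<\infty$ form the independent sum $\left(\bigoplus X_k\right)_\ind$.
\end{deff}

Rzeszut and Wojciechowski \cite[Theorem 2.2]{RW} considered the sets
\[
B=\bigcup_k\left\{(n_1,n_2):\ n_1,n_2\geq0,\ n_1+n_2=d_k,\ N_k\mid n_1\right\},
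\]
where $(d_k)$ is lacunary and each $N_k$ is a proper divisor of $N_{k+1}$. They proved that $\one_B$ is a bounded Fourier multiplier on $H^1(\T\times\T)$ if and only if $d_k\leq CN_{k+a}$ for some $a,C$. The difficulty lies in an $L^1$ version of Stein's martingale inequality. Their proof of it bounds the square function from below by a recursively defined sequence of functions, carries Bernstein's inequality through the recursion, and ends with a refinement of the non-linear telescoping lemma of Bourgain \cite{B1} and M\"uller \cite{M}. Rzeszut \cite{R} later gave a second proof, which dispenses with divisibility. It uses the atomic decomposition of dyadic $H^1$, Stein's multiplier theorem for $H^1$ and an iterated discretisation.

The proof below keeps the idea of telescoping, but applies it directly to the partial square functions of the given sequence. These are norms of vector-valued polynomials, so one convolution estimate controls their averages, and none of the other tools is required.

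Section 1 contains the telescoping argument. In Section 2 we prove both directions of the multiplier theorem; the only result quoted there is Paley's inequality, which both earlier proofs use as well. Section 3 is a supplement, not needed for the multiplier theorem, in which we recover the description of the range given in \cite{RW}. Section 4 collects some remarks on the constants and the hypotheses.

\section{Telescoping the square function}

We write $\E$ for the integral over a probability space, and $\lesssim$, $\sim$ for one-sided and two-sided estimates up to a constant. Stein's inequality says that $(f_k)\mapsto(\E_kf_k)$ is bounded on $L^p(\ell^2)$, $1<p<\infty$, when $\E_k$ are the conditional expectations of a filtration. It fails for $p=1$. In the following substitute the sigma-algebras need not be related to each other. The splitting of $|f_k|^2$ by means of partial square functions is a classical device of martingale theory (see \cite{G}); in \cite[Lemma 1.5]{RW} a similar splitting is applied to the recursive sequence mentioned above.

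\begin{lem}\label{tel}
Let $f_1,\ldots,f_n\in L^1(\Omega,\mu)$ and let $\E_1,\ldots,\E_n$ be arbitrary conditional expectations. Put
\[
S_k=\Big(\sum_{j=1}^k|f_j|^2\Big)^{\frac12},\qquad S_k=0\ \text{ for }k\leq0,\qquad s=\E S_n.
\]
Suppose that for an integer $a\geq0$ and a constant $K\geq 0$ we have $\E_kS_{k-a}\leq Ks$ almost everywhere, for $k=1,\ldots,n$. If $\xi_1,\ldots,\xi_n$ are random points of $\Omega$, each with law $\mu$ and with any joint law, then
\[
\E\Big(\sum_{k=1}^n\big(\E_k|f_k|\big)(\xi_k)^2\Big)^{\frac12}\leq\sqrt{2(a+K)}\;s.
\]
In particular, this bound holds for both $\Lnorm{(\E_k|f_k|)}$ and $\indnorm{(\E_k|f_k|)}$.
\end{lem}

\begin{proof}
The functions $u_k=\E_k(S_k-S_{k-1})$ and $v_k=\E_k(S_k-S_{k-a})$ are nonnegative. Since $|f_k|^2=S_k^2-S_{k-1}^2\leq2(S_k-S_{k-1})S_k$, the Cauchy--Schwarz inequality for $\E_k$ gives
\begin{equation}\label{point}
\big(\E_k|f_k|\big)^2\leq2u_k\,\E_kS_k\leq2u_k(v_k+Ks).
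\end{equation}
Let $U=\sum_ku_k(\xi_k)$ and $V=\sum_kv_k(\xi_k)$. Their expectations telescope: $\E U=s$ and $\E V=\sum_{n-a<k\leq n}\E S_k\leq as$. By \eqref{point} and Cauchy--Schwarz once more, the quantity to be estimated is at most
\[
\E\sqrt{2U(V+Ks)}\leq\sqrt{2\,\E U\,(\E V+Ks)}\leq\sqrt{2(a+K)}\;s.\qedhere
\]
\end{proof}

The known comparison of the two norms \cite[Corollary 1.6]{RW} is a special case.

\begin{cor}\label{comp}
For $\varphi_1,\ldots,\varphi_n\in L^1(\Omega)$ we have $\Lnorm{(\varphi_k)}\leq2\indnorm{(\varphi_k)}$.
\end{cor}

\begin{proof}
On $\Omega^n$ take $f_k(\omega)=|\varphi_k(\omega_k)|$ and let $\E_k$ be the conditional expectation given $\omega_k$. Then $s=\indnorm{(\varphi_k)}$, $\E_kf_k=f_k$ and $\E_kS_{k-1}=\E S_{k-1}\leq s$. Apply Lemma \ref{tel} with $a=K=1$, letting $\xi_k$ be $\omega$ with its first and $k$-th coordinates exchanged.
\end{proof}

\section{Idempotent multipliers on $H^1(\T\times\T)$}

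Let $\T=\mathbb{R}/\mathbb{Z}$, $\e(t)=\exp(2\pi it)$ and $\mathbb{N}=\{0,1,\ldots\}$. The spaces $H^1(\T)$ and $H^1(\T\times\T)$ are the $L^1$ closures of the trigonometric polynomials with spectrum in $\mathbb{N}$ and $\mathbb{N}^2$, and $H^1_d(\T)$ consists of the polynomials with spectrum in $[0,d]$. The operator
\[
\E^*_Nf(t)=\frac1N\sum_{j=0}^{N-1}f\Big(t+\frac jN\Big)
\]
is the conditional expectation onto the $\frac1N$-periodic functions. It keeps the Fourier coefficients at the multiples of $N$ and removes the others. The Fej\'er kernel
\[
F_N(t)=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\e(jt)=\frac1N\Big(\frac{\sin\pi Nt}{\sin\pi t}\Big)^2
\]
satisfies $F_N\geq0$, $\E^*_NF_N=1$, and $F_N(t)\geq\frac{4N}{\pi^2}\geq\frac N3$ for $|t|\leq\frac1{2N}$.

A sequence $(d_k)$ of positive integers is lacunary if $\inf d_{k+1}/d_k>1$. Paley's inequality \cite{P} states that in this case there is a constant $c$, depending only on this infimum, such that
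\begin{equation}\label{paley}
\Big(\sum_k|\widehat g(d_k)|^2\Big)^{\frac12}\leq c\,\|g\|_1\qquad\text{for }g\in H^1(\T).
\end{equation}
By a theorem of Klemes \cite{K}, the supports of the idempotent multipliers of $H^1(\T)$ are the finite Boolean combinations of lacunary sequences, arithmetic progressions and finite sets. The examples on the bidisc found in \cite{RW} place a different progression on each line of a lacunary family.

\begin{thm}\label{mult}
Let $(d_k)_{k\geq1}$ and $(N_k)_{k\geq1}$ be lacunary sequences of positive integers, and let
\[
B=\bigcup_k\left\{(n_1,n_2)\in\mathbb{N}^2:\ n_1+n_2=d_k,\ N_k\mid n_1\right\}.
\]
The formula $\widehat{Tf}=\one_B\widehat f$ defines a bounded operator on $H^1(\T\times\T)$ if and only if there are $a,C$ such that $d_k\leq CN_{k+a}$ for all $k$.
\end{thm}

This contains \cite[Theorem 2.2]{RW}, because the assumptions $N_k\mid N_{k+1}$ and $N_k<N_{k+1}$ made there force $N_{k+1}\geq2N_k$.

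\begin{proof}
As in \cite{RW}, we pass to one variable. Let $M\in[1,\infty]$ be the best constant in the inequality
\begin{equation}\label{stein}
\Lnorm{(\E^*_{N_k}f_k)}\leq M\Lnorm{(f_k)}\qquad\text{for finite sequences }f_k\in H^1_{d_k}(\T).
\end{equation}
For a polynomial $f\in H^1(\T\times\T)$ put $f_k(t)=\sum_{j=0}^{d_k}\widehat f(j,d_k-j)\e(jt)$, so that $(Tf)_k=\E^*_{N_k}f_k$. For fixed $t$, the number $f_k(t)$ is the $d_k$-th Fourier coefficient of the analytic polynomial $g(x)=f(x+t,x)$. Integrating in $t$ first \eqref{paley}, and then the inequality $\|g\|_1\leq\|g\|_2$, we obtain
\begin{align}
\Lnorm{(f_k)}&\leq c\,\|f\|_1,\label{down}\\
\|f\|_1&\leq\Lnorm{(f_k)}\quad\text{if $\widehat f$ is supported on the lines $n_1+n_2=d_k$.}\label{up}
\end{align}
Applying \eqref{up} to $Tf$ and \eqref{down} to $f$ gives $\|T\|\leq cM$. Every finite sequence $f_k\in H^1_{d_k}(\T)$ comes from an $f$ as in \eqref{up}, so applying \eqref{down} to $Tf$ and \eqref{up} to $f$ gives $M\leq c\|T\|$. Thus $T$ is bounded exactly when $M<\infty$, and the next theorem finishes the proof.
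\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 2.3]{RW}}]\label{st}
For lacunary $(d_k)$ and $(N_k)$, each of the following statements implies the other two.\\
(i) There are $a,C$ such that $d_k\leq CN_{k+a}$ for all $k$.\\
(ii) Inequality \eqref{stein} holds with $M<\infty$.\\
(iii) $\indnorm{(\E^*_{N_k}f_k)}\lesssim\Lnorm{(f_k)}$ for finite sequences $f_k\in H^1_{d_k}(\T)$.\\
If (i) holds with integers $a\geq0$ and $C\geq1$, then (ii) and (iii) hold with the constant $\sqrt{2(a+C+1)}$.
\end{thm}

The hypothesis of Lemma \ref{tel} will be supplied by a form of the Marcinkiewicz--Zygmund sampling inequality \cite[Chapter X]{Z}. We include its standard proof, which uses a kernel of de la Vall\'ee Poussin type.

\begin{lem}\label{samp}
Let $C,N$ be positive integers and let $P$ be an $\ell^2$-valued trigonometric polynomial with spectrum in $[0,CN]$. Then $\E^*_N|P|\leq(C+1)\,\E|P|$ at every point.
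\end{lem}

\begin{proof}
The Fourier coefficients of $W(t)=F_N(t)\sum_{l=0}^C\e(lNt)$ equal $1$ on $[0,CN]$. Hence $|P|=|W*P|\leq(C+1)\,F_N*|P|$. Now apply $\E^*_N$ and use $\E^*_N(F_N*|P|)=(\E^*_NF_N)*|P|=\E|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{st}]
(i)$\implies$(ii) and (iii). Increasing $a$ and $C$, we may assume that they are integers, $a\geq0$, $C\geq1$. Define $S_k$ as in Lemma \ref{tel}. For $k>a$ the function $S_{k-a}$ is the norm of the polynomial $(f_1,\ldots,f_{k-a})$, whose spectrum lies in $[0,d_{k-a}]\subset[0,CN_k]$. By Lemma \ref{samp},
\[
\E^*_{N_k}S_{k-a}\leq(C+1)\,\E S_{k-a}\leq(C+1)\,\E S_n,
\]
and for $k\leq a$ the left-hand side is zero. So Lemma \ref{tel} applies with $\E_k=\E^*_{N_k}$ and $K=C+1$. As $|\E^*_{N_k}f_k|\leq\E^*_{N_k}|f_k|$, both inequalities follow.

(iii)$\implies$(ii) follows from Corollary \ref{comp}.

(ii)$\implies$(i). We test \eqref{stein} on Fej\'er kernels, as was done in \cite{RW}. Let $q=\inf N_{j+1}/N_j>1$. Suppose that $d_k>3N_{k+a}$ for some $k\geq 1$ and $a\geq0$, and put $D=N_{k+a}$. For $k\leq j\leq k+a$ choose a multiple $b_j$ of $N_j$ in $[D,2D]$ and set $f_j(t)=\e(b_jt)F_D(t)$; let the other $f_j$ be zero. Then $f_j\in H^1_{d_j}(\T)$ and $\Lnorm{(f_j)}=\sqrt{a+1}$.

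For $k\leq j\leq k+a$, the set $G_j\subset\T$ of points at distance less than $\frac1{2D}$ from a multiple of $\frac1{N_j}$ has measure $N_j/D$, and
\[
|\E^*_{N_j}f_j|=\E^*_{N_j}F_D\geq g_j:=\frac D{3N_j}\one_{G_j},\qquad\E g_j=\frac13.
\]
At each point, the nonzero terms of $(g_j)$ decrease by a factor of at least $q$ from one to the next. Therefore
\begin{equation}\label{lower}
\frac{a+1}3=\E\sum_jg_j\leq\frac q{q-1}\,\E\max_jg_j\leq\frac q{q-1}\,M\sqrt{a+1}.
\end{equation}
This is impossible when $a$ is large. For such $a$ we have $d_k\leq3N_{k+a}$ for all $k$.
\end{proof}

\section{The range as an independent sum}

The estimates already obtained describe the range of $T$ (cf.\ \cite[Corollary 2.8]{RW}). For instance, $N_k=k!$ and $d_k=k\cdot k!$ give $\left(\bigoplus H^1_k(\T)\right)_\ind$.

\begin{cor}\label{range}
If the operator $T$ of Theorem \ref{mult} is bounded, its range is isomorphic to $\left(\bigoplus H^1_{m_k}(\T)\right)_\ind$, where $m_k=\lfloor d_k/N_k\rfloor$.
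\end{cor}

\begin{proof}
The relation $f_k(t)=\varphi_k(N_kt)$ matches the polynomials $f$ with spectrum in $B$ with the finite sequences $\varphi_k\in H^1_{m_k}(\T)$. Both sets are dense in the respective spaces. By \eqref{down} and \eqref{up}, followed by Theorem \ref{st}(iii) and Corollary \ref{comp},
\[
\|f\|_1\sim\Lnorm{(f_k)}\sim\indnorm{(f_k)}=\indnorm{(\varphi_k)}.\qedhere
\]
\end{proof}

We turn to the dyadic model of this space. Let $(\mathcal F_j)_{j\geq0}$ be the dyadic filtration of $[0,1]$ and $\Delta_j$ its martingale differences, with $\Delta_0=\E$. We regard the dyadic Hardy space $H^1(\delta)$ as a subspace of $L^1(\ell^2)$ through $f\mapsto(\Delta_jf)$. Thus for $f\in H^1(\delta)$ the symbol $|f|$ means the square function, and $\|f\|_p$ is its $L^p$ norm. The $\mathcal F_n$-measurable elements form $H^1_n(\delta)$. Below, $\HH$ is either $H^1(\T)$ or $H^1(\delta)$, and $\HH_n$ is accordingly $H^1_n(\T)$ or $H^1_n(\delta)$.

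We follow the plan of \cite[Section 5]{RW}, whose analytic core is the next lemma. It is deduced there from the Johnson--Schechtman inequality \cite{JS} and from $K$-closedness results proved with Calder\'on--Zygmund theory. The required half of the Johnson--Schechtman inequality is already contained in \eqref{point}. For the rest, two familiar truncations suffice: by a stopping time, and by an outer function in the manner of Bourgain \cite{B2}.

\begin{lem}\label{diag}
Let $T_k:\HH\to L^1(\ell^2)$ be linear operators with $\|T_kf\|_p\leq L\|f\|_p$ for $p=1,2$. Then $\indnorm{(T_kf_k)}\leq18L\indnorm{(f_k)}$ for all $f_k\in\HH$.
\end{lem}

\begin{proof}
Write $I(f)=\E\min(|f|,|f|^2)$. We first split any $f\in\HH$ as $f=g+h$ with
\begin{equation}\label{split}
g,h\in\HH,\qquad\|g\|_1\leq4I(f),\qquad\|h\|_2^2\leq I(f).
\end{equation}
In the dyadic case $\sigma_j=\sum_{i\leq j}|\Delta_if|^2$ is $\mathcal F_{j-1}$-measurable for $j\geq 1$ and $\sigma_0$ is constant, so $h=\sum_j\one_{\{\sigma_j\leq1\}}\Delta_jf$ is a martingale transform of $f$. It satisfies $|h|\leq\min(|f|,1)$ and $|f-h|\leq|f|\one_{\{|f|>1\}}$, which gives \eqref{split}.

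In the trigonometric case let $w$ be the outer function with $|w|=1/\max(|f|,1)$ and $\E w>0$, and put $h=wf$. Then $|h|=\min(|f|,1)$ and
\[
\|1-w\|_2^2\leq2(1-\E w)\leq-2\log\E w=2\,\E\log^+|f|\leq2I(f).
\]
Hence $\|f-h\|_1\leq2\|f\one_{\{|f|>1\}}\|_1+\|1-w\|_2\|f\one_{\{|f|\leq1\}}\|_2\leq4I(f)$.

It is enough to prove the lemma for a finite sequence with $\indnorm{(f_k)}=1$. In the setting of the proof of Corollary \ref{comp}, inequality \eqref{point} reads $|f_k(\omega_k)|^2\leq2u_k(u_k+1)$, where $\sum\E u_k=1$. Thus $\min(|f_k|,|f_k|^2)\leq4u_k$, and $\sum I(f_k)\leq4$. Splitting each $f_k$ as in \eqref{split}, we get
\[
\indnorm{(T_kf_k)}\leq\sum\|T_kg_k\|_1+\Big(\sum\|T_kh_k\|_2^2\Big)^{\frac12}\leq16L+2L.\qedhere
\]
\end{proof}

Like \cite{RW}, we rely on Wojtaszczyk's theorem that the orthonormal Franklin basis of $H^1(\T)$ is equivalent to the $L^2$-normalised Haar basis of $H^1(\delta)$. We need only the following consequence.

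\begin{thm}[\cite{W1}]\label{woj}
There is an isomorphism $\Phi$ of $H^1(\T)$ onto $H^1(\delta)$ such that $\|\Phi f\|_p\sim\|f\|_p$ for $p=1,2$.
\end{thm}

We also need operators $J_n:\HH\to L^1(\ell^2)$ and $Q_n:\HH\to\HH_n$, of norm at most $2$ for $p=1,2$, such that $J_n\HH_n\subset\HH$ and $Q_nJ_n=\mathrm{id}$ on $\HH_n$. In the dyadic case take $J_n=\mathrm{id}$ and $Q_n=\E(\cdot\mid\mathcal F_n)$. In the trigonometric case take $J_0=\mathrm{id}$, $Q_0=\E$, and for $n\geq1$ use a construction of Bourgain and Pe\l czy\'nski (see \cite{W2}). Put $R_nf(t)=\e(nt)f(-t)$, write $u\in H^1(\T)$ as $u(t)=u_0(2t)+\e(t)u_1(2t)$, and let
\[
J_nf(t)=f(2t)+\e(t)(R_nf)(2t),\qquad Q_nu=F_n*u_0+R_n(F_n*u_1).
\]
Each of these is a sum of two contractions, and for $0\leq j\leq n$ the operator $Q_nJ_n$ multiplies $\e(jt)$ by $(1-\frac jn)+\frac jn=1$.

\begin{thm}[{\cite[Theorem 5.12]{RW}}]
If $(m_k)$ and $(m'_k)$ are unbounded, then $\left(\bigoplus H^1_{m_k}(\T)\right)_\ind$ is isomorphic to $\big(\bigoplus H^1_{m'_k}(\delta)\big)_\ind$.
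\end{thm}

\begin{proof}
Let each of $\HH,\HH'$ be one of the two Hardy spaces, and put $X=\left(\bigoplus\HH_{m_k}\right)_\ind$ and $X'=\big(\bigoplus\HH'_{m'_k}\big)_\ind$. We claim that $X$ is isomorphic to a complemented subspace of $X'$.

Let $\Psi:\HH\to\HH'$ be $\Phi$, $\Phi^{-1}$ or the identity. Let $\Pi_m:\HH'\to\HH'_m$ be convolution with $F_{m+1}$ in the trigonometric case and $\E(\cdot\mid\mathcal F_m)$ in the dyadic case. These operators are contractions for $p=1,2$ and tend strongly to the identity. Since $\HH_{m_k}$ is finite-dimensional and $(m'_l)$ is unbounded, we can choose $l(1)<l(2)<\ldots$ such that
\[
\Gamma_k=Q_{m_k}\Psi^{-1}\Pi_{m'_{l(k)}}\Psi J_{m_k}:\HH_{m_k}\to\HH_{m_k}
\]
has an inverse of norm at most $2$ for $p=1,2$. By Lemma \ref{diag}, each of the sequences $(J_{m_k})$, $(\Pi_{m'_{l(k)}}\Psi)$ and $(\Gamma_k^{-1}Q_{m_k}\Psi^{-1})$ acts boundedly in the norm $\indnorm{\cdot}$. Applied in turn, they factor the identity of $X$ through $\big(\bigoplus\HH'_{m'_{l(k)}}\big)_\ind$, which is complemented in $X'$ by a coordinate projection. This proves the claim.

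It remains to use Pe\l czy\'nski's decomposition method. Let $Z$ be the independent sum in which every $\HH_n$ occurs infinitely often, and define $Z'$ in the same way from $\HH'$. Rearranging the summands gives $Z\oplus Z\simeq Z\simeq Z\oplus X$, and likewise for $Z'$ and $X'$. In particular $Y\simeq Y\oplus Z$ whenever $Y$ has a complemented copy of $Z$, and likewise for $Z'$. By the claim,
\[
X\simeq X\oplus Z\simeq Z\simeq Z\oplus Z'\simeq Z'\simeq X'\oplus Z'\simeq X'.\qedhere
\]
\end{proof}

\section{Remarks}

The two halves of the proof of Theorem \ref{st} match quantitatively. Suppose that $T$ is bounded, and let $a_0$ be the least nonnegative integer such that $d_k\leq3N_{k+a_0}$ for all $k$. The upper bound with $C=3$, and \eqref{lower} with $a=a_0-1$ if $a_0\geq1$, give
\[
\frac{q-1}{3q}\sqrt{a_0}\leq M\leq\sqrt{2a_0+8}.
\]
Since $M\geq1$, we get $\|T\|\sim\sqrt{1+a_0}$, with constants depending only on the lacunarity ratios of the two sequences.

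The proof that (i) implies (ii) and (iii) in Theorem \ref{st} did not use lacunarity. For every nondecreasing $(d_k)$ and all positive integers $N_k$ such that $d_k\leq CN_{k+a}$, with integers $a\geq0$ and $C\geq1$, it shows that
\[
\indnorm{(\E^*_{N_k}|f_k|)}\leq\sqrt{2(a+C+1)}\,\Lnorm{(f_k)},\qquad f_k\in H^1_{d_k}(\T).
\]
This contains the main result of \cite{R}, in which $(d_k)$ is assumed lacunary and the constant depends on its ratio.

\end{document}
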